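\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{shuffle}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\triv}{triv}
\newcommand{\sh}{\shuffle}
\newcommand{\st}{\textnormal{st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Bicompatible permutation statistics]{A short classification of
bicompatible permutation statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A permutation statistic is \emph{bicompatible} if it is compatible both with
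shuffling and with passing to substrings. Tang proved, partly by computer,
that such a statistic is equivalent to the descent set, the peak set, or the
valley set, or else is trivial in all lengths up to $6$. We give a short
elementary proof that needs no computer. It shows that in the last case the
statistic is trivial in every length, as Tang conjectured.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{permutation} we mean a finite word $\pi=\pi_1\dotsm\pi_n$ whose
letters are distinct numbers, and by a \emph{statistic} a function of
permutations that depends only on the relative order of the letters. A
statistic is \emph{shuffle-compatible} if its distribution over the shuffles
of two permutations can be recovered from their lengths and its values on
them. It is \emph{substring-compatible} if its value on the substring in any
given positions can be recovered from the length of the whole permutation and
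its value there. A statistic with both properties is \emph{bicompatible}.

The first notion is due to Gessel and Zhuang \cite{GZ}. Its basic examples are
the descent set $\Des$, by work of Stanley \cite{Sta}, and the peak set $\Pk$
and valley set $\Val$, by work of Stembridge \cite{Ste}. Kantarc{\i} O\u{g}uz
\cite{KO} found an example that is not determined by the descent set. The
second notion is due to Tang \cite{Tang}, who proved that a bicompatible
statistic is either equivalent to one of $\Des$, $\Pk$, $\Val$, or constant on
the permutations of each length $n\le 6$ \cite[Theorem 4.2]{Tang}. Tang
conjectured that the bound $6$ can be removed \cite[Conjecture 4.1]{Tang}.

Tang's proof, the only one we know of, builds up the statistic length by
length. For the peak set it uses an auxiliary statistic and an analysis of
three kinds of peak sets. In lengths $4$ and $5$ it uses a SAT solver to list
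$11$ and $10928$ candidates, which are then tested by machine. Length $6$ is
handled by a divisibility argument.

Here we prove the theorem and the conjecture together
(Theorem~\ref{thm:main}), directly from the definitions. There are two ideas.
First, to show that a shuffle-compatible statistic is unaffected by certain
exchanges of letters, it is enough to treat exchanges that involve the last
letter. Second, a nontrivial statistic has a \emph{witness}: a permutation
$\beta$ for which it matters which letter is placed in front of $\beta$.
Appending a witness to a permutation lets us control where in a shuffle the new
letters have gone. Doing this with one, two, and three new letters gives the
classification. The length of the witness plays no role, so no particular
length has to be searched.

Some ingredients are known. The description of descent classes and peak
classes by exchanges of letters (Lemma~\ref{lem:generate}) appears in work of
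Blessenohl and Laue and of Schocker, respectively; see \cite[\S4]{Sch}. We
include a proof. Baker-Jarvis and Sagan \cite{BS} use exchanges of consecutive
values to compare shuffle sets, and cancelling terms between two shuffle sets
is used in small lengths in \cite{KO} and \cite[Lemma 4.7]{Tang}. From
\cite[\S4]{Tang} we also take two easy final steps: reading descents and peaks
off short substrings, and passing from peaks to valleys by symmetry.

Section~\ref{sec:shuffle} fixes notation, makes the reduction to the last
letter, and produces witnesses. Section~\ref{sec:substring} contains the one
lemma in which the two compatibility conditions interact.
Section~\ref{sec:classification} deduces the classification.

\section{Shuffle compatibility and swaps}\label{sec:shuffle}

\subsection{Permutations and statistics}

We allow real numbers as letters. This is only a convenience, since any finite
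set of reals can be relabeled by positive integers in an order-preserving way.
Juxtaposition denotes concatenation, and $|\pi|$ is the length of $\pi$.

An index $1\le i<|\pi|$ is a \emph{descent} of $\pi$ if $\pi_i>\pi_{i+1}$ and
an \emph{ascent} otherwise. An index $1<i<|\pi|$ is a \emph{peak} if
$\pi_{i-1}<\pi_i>\pi_{i+1}$ and a \emph{valley} if
$\pi_{i-1}>\pi_i<\pi_{i+1}$. The sets of descents, peaks, and valleys are
$\Des(\pi)$, $\Pk(\pi)$, and $\Val(\pi)$. The constant statistic is denoted by
$\triv$.

Given a statistic $\st$, we write $\pi\sim\sigma$, and call $\pi$ and $\sigma$
\emph{equivalent}, when $|\pi|=|\sigma|$ and $\st(\pi)=\st(\sigma)$. For
finite sets of permutations, $S\sim T$ means that each equivalence class has
as many elements in $S$ as in $T$. This relation survives if we \emph{cancel}
an element of $S$ against an equivalent element of $T$. We write
$\st\preceq\st'$ if $|\pi|$ and $\st(\pi)$ determine $\st'(\pi)$. Two
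statistics are \emph{equivalent}, written $\st\equiv\st'$, if this holds in
both directions, and $\st$ is \emph{trivial} if $\st\equiv\triv$.

\begin{defn}
For permutations $\pi$ and $\sigma$ that are \emph{disjoint} (share no
letter), let $\pi\sh\sigma$ be the set of their \emph{shuffles}, the words
obtained by interleaving them. A statistic is \emph{shuffle-compatible} if
$\pi\sim\pi'$ and $\sigma\sim\sigma'$ imply
$\pi\sh\sigma\sim\pi'\sh\sigma'$ whenever both sides are defined.
\end{defn}

\subsection{Swaps}

\begin{defn}
A \emph{swap} in $\pi$ exchanges two letters such that no letter of $\pi$ lies
between them in value. It is \emph{distant} if the two letters are not in
adjacent positions, and \emph{low} if they are the two smallest letters of
$\pi$. A statistic \emph{ignores} the swap if the result is equivalent to
$\pi$.
\end{defn}

\begin{example}
The swap $42135\to32145$ is distant, and $42135\to41235$ is low.
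\end{example}

A swap reverses the comparison at exactly one pair of positions. In
particular, distant swaps preserve the descent set. Also, a swap that moves
the last letter has the same effect on relative order as changing the last
letter alone, to a value just beyond the other swapped letter. The same holds
for the first letter.

Call a permutation \emph{reduced} if its ascents are exactly the indices $p-1$
with $p$ a peak. The descent set of a reduced permutation is determined by its
length and peak set.

\begin{lemma}\label{lem:generate}
Let $\pi$ and $\sigma$ be permutations of $\{1,\dots,n\}$.
\begin{enumerate}[(i)]
\item They are connected by swaps.
\item If $\Des(\pi)=\Des(\sigma)$, they are connected by distant swaps.
\item If $\Pk(\pi)=\Pk(\sigma)$, then distant and low swaps connect both to
the same reduced permutation, which also has this peak set.
\end{enumerate}
\end{lemma}

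\begin{proof}
If $\pi\ne\sigma$, there are positions $p,q$ with $\pi_q=\pi_p+1$ and
$\sigma_q<\sigma_p$. Swapping $\pi_p$ and $\pi_q$ lowers the number of pairs
of positions at which $\pi$ and $\sigma$ compare differently. If
$\Des(\pi)=\Des(\sigma)$, then $p$ and $q$ are not adjacent, so the swap is
distant. Repeating this proves (i) and (ii).

For (iii), suppose that $\pi$ is not reduced, and let $i$ be the first ascent
such that $i+1$ is not a peak. Then $\pi_{i-1}>\pi_i$ unless $i=1$, and
$\pi_{i+1}<\pi_{i+2}$ unless $i+1=n$. Hence some permutation with the same
descent set has $1,2$ in positions $i,i+1$, and we can reach it by (ii). The
low swap now removes the ascent $i$ and changes no other ascent. It preserves
the peak set, since neither $1$ nor $2$ can stand at a peak. Repeating this
takes $\pi$, and likewise $\sigma$, to a reduced permutation. The two results
have the same descent set, so (ii) connects them.
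\end{proof}

\subsection{Reduction to the last letter}

\begin{lemma}\label{lem:last}
Let $\st$ be shuffle-compatible, and fix one kind of swap: arbitrary, distant,
or low. If $\st$ ignores the swaps of this kind that move the last letter,
then it ignores all swaps of this kind. The same holds with ``first'' in place
of ``last.''
\end{lemma}

\begin{proof}
Consider a swap of the given kind, exchanging letters $x$ and $y$ of $\tau$,
and let $*$ denote the exchange of $x$ and $y$ in any word. Write
$\tau=\pi\gamma$, where $\pi$ ends with the later of $x$ and $y$. We induct on
$|\gamma|$, the case $|\gamma|=0$ being the hypothesis.

The exchange is a swap of the given kind in $\pi$, and also in every shuffle
of $\pi$ and $\gamma$. Thus $\pi\sim\pi^*$ by hypothesis, and so
\[
  \pi\sh\gamma\ \sim\ \pi^*\sh\gamma=\{\omega^*:\omega\in\pi\sh\gamma\}.
\]
In each shuffle $\omega\ne\tau$, fewer than $|\gamma|$ letters follow the last
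letter of $\pi$, so $\omega\sim\omega^*$ by induction. Cancelling these pairs
leaves $\tau\sim\tau^*$. For the first letter, read all words from right to
left.
\end{proof}

\begin{defn}
A \emph{witness} for $\st$ is a nonempty permutation $\beta$ such that
$x\beta\not\sim y\beta$ for some numbers $x<\beta_1<y$ not occurring in
$\beta$.
\end{defn}

\begin{example}
The permutation $31$ is a witness for $\Pk$, since $231$ has a peak and $431$
has none.
\end{example}

\begin{lemma}\label{lem:witness}
Every nontrivial shuffle-compatible statistic has a witness.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:generate}(i) and~\ref{lem:last}, some swap that moves the
first letter is not ignored. Hence $x\beta\not\sim y\beta$ for some $x$, $y$
and nonempty $\beta$. If $x$ and $y$ lie on opposite sides of $\beta_1$, we
are done. Otherwise, take a new letter $z$ on the other side of $\beta_1$.
Then $z\beta$ is inequivalent to at least one of $x\beta$ and $y\beta$.
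\end{proof}

\section{Substring compatibility and insertions}\label{sec:substring}

\begin{defn}
A statistic is \emph{substring-compatible} if $\pi\sim\sigma$ implies
$\pi_i\dotsm\pi_j\sim\sigma_i\dotsm\sigma_j$ for $1\le i\le j\le|\pi|$. It is
\emph{bicompatible} if it is shuffle-compatible as well.
\end{defn}

An \emph{insertion} of $\rho$ into $\pi$ is a shuffle in which the letters of
$\rho$ are contiguous, that is, a word $\pi'\rho\pi''$ with $\pi=\pi'\pi''$.
Either of $\pi'$ and $\pi''$ may be empty. The next lemma is where witnesses
are put to use.

\begin{lemma}\label{lem:insert}
Let $\st$ be bicompatible. Let $\alpha$ and $\beta$ be disjoint nonempty
permutations, and let $\rho\sim\sigma$ be permutations of length $k\ge1$, each
disjoint from $\alpha\beta$. Write $a$ and $r$ for the last letters of
$\alpha$ and $\rho$. Suppose that
\begin{enumerate}[(a)]
\item $a\beta\not\sim r\beta$, and
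\item in each shuffle of $\alpha\beta$ and $\rho$ that is not an insertion of
$\rho$, replacing $\rho_1,\dots,\rho_k$ by $\sigma_1,\dots,\sigma_k$ gives an
equivalent permutation.
\end{enumerate}
Then $\alpha\rho\sim\alpha\gamma$, where $\gamma$ consists of the first $k$
letters of some insertion of $\sigma$ into $\beta$.
\end{lemma}

\begin{proof}
We have $\alpha\beta\sh\rho\sim\alpha\beta\sh\sigma$, and by (b) we may cancel
everything but the insertions. So $\alpha\rho\beta$ is equivalent to an
insertion $\omega$ of $\sigma$ into $\alpha\beta$. Since $\alpha\rho\beta$
ends with $r\beta$, substring compatibility and (a) show that $\omega$ does
not end with $a\beta$. Therefore $\sigma$ was inserted somewhere after $a$, and
$\omega$ is $\alpha$ followed by an insertion of $\sigma$ into $\beta$. Now
apply substring compatibility to the first $|\alpha|+k$ letters of
$\alpha\rho\beta$ and $\omega$.
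\end{proof}

\section{Classifying bicompatible statistics}\label{sec:classification}

The following theorem contains \cite[Theorem 4.2]{Tang} and settles
\cite[Conjecture 4.1]{Tang}.

\begin{theorem}\label{thm:main}
Every bicompatible statistic is equivalent to $\Des$, $\Pk$, $\Val$, or
$\triv$.
\end{theorem}

Throughout this section, $\st$ is a nontrivial bicompatible statistic and
$\beta$ is a witness for it, given by Lemma~\ref{lem:witness}. We are free to
relabel $\beta$ in any order-preserving way. We will apply
Lemma~\ref{lem:insert} with $k=1$, $2$, and $3$.

\subsection{The descent set}

\begin{proposition}\label{prop:des}
We have $\Des\preceq\st$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:generate}(ii) and~\ref{lem:last}, it is enough to treat
distant swaps that move the last letter. So it is enough to prove
$\alpha r\sim\alpha b$ whenever $r$ and $b$ are distinct numbers, not in
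$\alpha$, on the same side of the last letter $a$ of $\alpha$. By symmetry,
assume that $b$ lies between $a$ and $r$.

Take $x<\beta_1<y$ with $x\beta\not\sim y\beta$. Relabel $x$, $y$, and the
letters of $\beta$, preserving their order, so that $\{x,y\}=\{a,r\}$,
$\beta_1=b$, and $\beta$ is disjoint from $\alpha$. Then
$a\beta\not\sim r\beta$. Choose a new letter $c$ so close to $b$ that
$\alpha c$ and $\alpha b$ have the same relative order. Apply
Lemma~\ref{lem:insert} with $\rho=r$ and $\sigma=c$; condition (b) is vacuous.
Here $\gamma$ is $c$ or $b$, and in either case $\alpha r\sim\alpha b$.
\end{proof}

\subsection{The peak set}

\begin{proposition}\label{prop:pk}
Suppose that $12\sim21$, so that $|\beta|\ge2$, and that $\beta_1>\beta_2$.
Then
\begin{enumerate}[(i)]
\item $\Pk\preceq\st$, and
\item $231\not\sim321$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha$ be any nonempty permutation whose letters exceed $3$, and let $a$
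be its last letter. Relabel $\beta$ so that its letters exceed $3$ and are
smaller than all letters of $\alpha$. By Proposition~\ref{prop:des}, the class
of $x\beta$ depends only on whether $x<\beta_1$. Hence condition (a) of
Lemma~\ref{lem:insert} holds whenever $r\le3$.

\smallskip
(i) Apply the lemma with $\rho=12$ and $\sigma=21$. Condition (b) holds
because distant swaps are ignored. The word $\gamma$ is $21$, $\beta_12$, or
$\beta_1\beta_2$, so $a>\gamma_1>\gamma_2$. Thus $\alpha\gamma$ has the
descent set of $\alpha21$, and we obtain
\[
  \alpha12\sim\alpha21.
\]
For empty $\alpha$ this holds by hypothesis. Up to relative order, a low swap
that moves the last letter either relates such a pair or is distant, so it is
ignored. By Lemma~\ref{lem:last} all low swaps are ignored, and
Lemma~\ref{lem:generate}(iii) gives $\Pk\preceq\st$.

\smallskip
(ii) Suppose that $231\sim321$, and apply the lemma with $\rho=231$ and
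$\sigma=321$. If the letters $1,2,3$ are not contiguous in a shuffle, then
none of them stands at a peak, and permuting them does not affect any
comparison involving a larger letter. So the peak set is preserved, and (b)
follows from (i). The word $\gamma$ begins with $32$, $\beta_13$, or
$\beta_1\beta_2$, so again $a>\gamma_1>\gamma_2$. Thus $\alpha\gamma$ has the
peak set of $\alpha321$, and we obtain
\begin{equation}\label{eq:three}
  \alpha231\sim\alpha321.
\end{equation}
For empty $\alpha$ this is our supposition.

Now consider a swap that moves the last letter of a permutation of length $n$.
If it preserves the peak set, it is ignored by (i). Otherwise, the peak sets
before and after are, in some order, $\Lambda$ and $\Lambda\setminus\{n-1\}$,
where $n-1\in\Lambda$. By Lemma~\ref{lem:generate}(iii) there is a reduced
permutation $\pi$ of length $n$ with peak set $\Lambda$. Relabel it so that
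its letters exceed $3$, and put $\alpha=\pi_1\dotsm\pi_{n-3}$. Peaks are never
adjacent, so $n-2\notin\Lambda$ and $n-3$ is not an ascent of $\pi$. Hence
$\alpha231$ has the descent set of $\pi$, and
\[
  \Pk(\alpha231)=\Lambda,\qquad \Pk(\alpha321)=\Lambda\setminus\{n-1\}.
\]
By (i) and \eqref{eq:three}, the swap is ignored in this case too.
Lemmas~\ref{lem:last} and~\ref{lem:generate}(i) now show that $\st$ is
trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $12\not\sim21$, then substring compatibility, applied to substrings of
length $2$, gives $\st\preceq\Des$. So $\st\equiv\Des$ by
Proposition~\ref{prop:des}.

Now let $12\sim21$, so that $|\beta|\ge2$. If $\beta_1>\beta_2$, then by
Proposition~\ref{prop:pk} we have $\Pk\preceq\st$, and a permutation of length
$3$ with a peak is never equivalent to one without. Substring compatibility,
applied to substrings of length $3$, gives $\st\preceq\Pk$. So $\st\equiv\Pk$.

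Finally, let $\beta_1<\beta_2$, and write $-\pi$ for $\pi$ with every letter
negated. Negation commutes with shuffling and with taking substrings, so
$\st'(\pi)=\st(-\pi)$ is a nontrivial bicompatible statistic. It does not
distinguish $12$ from $21$, and its witness $-\beta$ begins with a descent. By
the previous case $\st'\equiv\Pk$. Since $\Pk(-\pi)=\Val(\pi)$, we conclude
that $\st\equiv\Val$.
\end{proof}

\begin{remark}
All four statistics in Theorem~\ref{thm:main} do occur. They are
substring-compatible because descents, peaks, and valleys are defined by
neighboring letters, and they are known to be shuffle-compatible
\cite{Sta,Ste,GZ}. The proof above does not use these facts.
\end{remark}

\end{document}
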